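\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}

\title{Input-Sparsity Low Rank Approximation in Schatten Norm\\ with Linear Dependence on the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
We show that for every fixed $p\in[1,\infty)$, a $(1+\eps)$-approximate rank-$k$ approximation of an $m\times n$ matrix $A$ ($m\ge n$) in the Schatten $p$-norm can be computed in time $O(\nnz(A))+\tilde O(m\poly(k/\eps))$, where the degree of the polynomial depends on $p$. For $p>2$, the algorithm of Li and Woodruff (ICML 2020) has an additional factor $n^{(\omega-1)(1-2/p)}$ in the second term, and Krylov methods have an additional factor $k$ in the first. For $p<2$ we reduce the dependence on $k$ from $k^{2(\omega-1)/p}$ to $k^{\omega-1}$. In the spectral norm, the same algorithm gives an $O(\sqrt k)$-approximation in time $\tilde O(\nnz(A)+mk^{\omega-1})$. The main idea is to use ridge leverage score sampling to reduce the number of nonzero entries of $A$, while allowing the sample to have many rows.
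\end{abstract}

\section{Introduction}
Large sparse matrices are routinely compressed by replacing them with a product of two thin matrices. For $A\in\R^{m\times n}$ with $m\ge n$, the best such product of rank $k$ is the truncated singular value decomposition (SVD) $A_k$, and this is so in every unitarily invariant norm. If the error is measured in the Frobenius norm and a factor $1+\eps$ is tolerated, the SVD can be avoided: Clarkson and Woodruff~\cite{CW17} achieve time $O(\nnz(A))+\tilde O(m\poly(k/\eps))$, where $\nnz(A)$ counts the nonzero entries of $A$.\footnote{The notation $\tilde O$ hides powers of $\log m$. Throughout, $\omega\le 3$ is an arbitrary constant strictly larger than the exponent of matrix multiplication. Hidden constants may depend on $p$ and $\omega$, and the power of $\log m$ may depend on $p$.} We ask whether this running time is possible for the Schatten $p$-norm $\norm{M}_p=(\sum_i\sigma_i(M)^p)^{1/p}$. This is the nuclear norm at $p=1$ and the Frobenius norm at $p=2$, and it tends to the spectral norm as $p\to\infty$.

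\begin{definition}[Low-rank Approximation]
Given $A\in\R^{m\times n}$, a rank $k$ and $\eps\in(0,1/2]$, find $Y\in\R^{m\times k}$ and $Z\in\R^{n\times k}$ such that
\begin{equation}\label{eqn:goal}
\norm{A-YZ^T}_p\le(1+\eps)\norm{A-A_k}_p .
\end{equation}
\end{definition}

Li and Woodruff~\cite{LW20} solve this problem in time $O(\nnz(A)\log n)+\tilde O(mn^{\alpha_p}\poly(k/\eps))$, where $\alpha_p=0$ for $p\le2$ and $\alpha_p=(\omega-1)(1-2/p)$ for $p>2$. More precisely, for constant $\eps$ their second term is
\begin{equation}\label{eqn:LW}
\tilde O\big(mk^{2(\omega-1)/p}\big)\quad\text{for }p<2,
\qquad
\tilde O\big(mk^{\omega-1}(n/k)^{(\omega-1)(1-2/p)}\big)\quad\text{for }p>2.
\end{equation}
The power of $n$ arises because their sketch has at least $n^{1-2/p}$ rows. It would remain even if the exponent of matrix multiplication were $2$.

Iterative methods avoid this power of $n$, but they multiply $\nnz(A)$ by $k$. Building on block Krylov iteration~\cite{MM15}, Bakshi, Clarkson and Woodruff~\cite{BCW22} use $\tilde O(kp^{1/6}/\eps^{1/3})$ matrix-vector products with $A$. The factor $k$ cannot be avoided when $A$ is accessed only through such products; see~\cite{BCW22} and the recent preprint~\cite{ZWZ26}. Kacham and Woodruff~\cite{KW24} combine sketching, iteration and fast rectangular matrix multiplication for dense $n\times n$ matrices. For constant $k$ and $\eps$ they obtain time $\tilde O(n^2)$, and their sketch-based variant does so for $p$ up to about $22$. For $k/\eps\le n^{0.31}$ they obtain time $n^{2+\gamma}$ for any constant $\gamma>0$. These bounds do not decrease with $\nnz(A)$.

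The algorithm closest to ours is that of Chenakkod and Derezi\'nski~\cite{CD26}, who run the power method on an oblivious sketch of $A$. For a parameter $l\ge k$, they find in time $\tilde O(\nnz(A)/\eps+mlk/\eps^3)$ a matrix of rank $O(k)$ with squared spectral error at most $(1+\eps)\sigma_{k+1}^2(A)+(\eps/l)\norm{A-A_l}_F^2$. Since the tail is measured in the Frobenius norm, $l$ must again be a power of $n$ for this bound to give relative error when $p>2$. To our knowledge, time $\tilde O(\nnz(A)+m\poly(k/\eps))$ has not been established before for $p>2$.

\paragraph{Our Contributions} We show that one can take $\alpha_p=0$ for every finite $p$.

\begin{theorem}[combination of Theorems~\ref{thm:small p} and~\ref{thm:large p}]
Fix $p\in[1,\infty)$. There is a randomized algorithm whose output satisfies \eqref{eqn:goal} with probability at least $0.97$ and whose running time is
\[
O(\nnz(A))+\tilde O\left(\frac{mk^{\omega-1}}{\eps^5}\cdot\kappa_p\right),
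\qquad
\kappa_p=\begin{cases}
1, & 1\le p\le2;\\[2pt]
\min\big\{(k/\eps^3)^{p/2},\ n/k\big\}^{1-2/p}, & p>2.
\end{cases}
\]
\end{theorem}

For constant $\eps$ and $p>2$, the first entry of the minimum gives time $O(\nnz(A))+\tilde O(mk^{p/2+\omega-2})$. For the Schatten $4$-norm, for example, the term $m(nk)^{(\omega-1)/2}$ in \eqref{eqn:LW} becomes $mk^{\omega}$. The second entry shows that we improve on \eqref{eqn:LW} for large $k$ as well. For the nuclear norm, $mk^{2(\omega-1)}$ becomes $mk^{\omega-1}$. For all $p$, the factor $\log n$ in front of $\nnz(A)$ is removed. We do not claim an improved dependence on $\eps$, and the methods of~\cite{BCW22,KW24} remain faster when $\eps$ is very small.

Whether input-sparsity time is possible for $p=\infty$ is a well-known open question~\cite{Woo14}. We do not settle it for the factor $1+\eps$, but we obtain a factor independent of the dimension: Theorem~\ref{thm:spectral} gives a $2\sqrt k$-approximation of rank $k$ in time $\tilde O(\nnz(A)+mk^{\omega-1})$. In~\cite{CD26}, a factor $\sqrt{k+1}$ is obtained in time $\tilde O(n^2)$ for $n\times n$ matrices, with rank $O(k)$ and for $k=O(\sqrt n)$. In Section~\ref{sec:generalization} we extend the $(1+\eps)$-approximation to every unitarily invariant norm that is not equivalent to the spectral norm.

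\paragraph{Technical Overview.} Take $p>2$ and $\eps$ constant, and ignore logarithms. Let $\lambda=\norm{A-A_k}_p/k^{1/p}$. By the head--tail decomposition of~\cite{LW20}, it is enough to make each singular value of the residual optimal up to an additive error that is a small multiple of $\lambda$. Sampling rows by their ridge leverage scores $\ell_i=a_i^T(A^TA+\lambda^2I)^{-1}a_i$ preserves $A$ to this accuracy. The sample has about $\sum_i\ell_i$ rows, which can exceed $n^{1-2/p}$.

Our starting point is that a higher moment of the scores does not depend on the dimension: $\sum_i\ell_i^{p/2}=O(k)$. Consider the threshold $\theta=1/k$. The scores above $\theta$ sum to $O(k\theta^{1-p/2})=O(k^{p/2})$, so they contribute only this many rows to the sample. Every other row is kept with probability at most $1/k$. There may be many such rows in the sample, but together they have only about $\nnz(A)/k$ nonzero entries. Hence the sample can be multiplied by $k$ vectors in time $\nnz(A)+m\poly(k)$, and we can afford to find $Z$ by the power method. A second sample, of columns, lets us approximate $Y=AZ$ at the same cost.

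It remains to estimate the scores. We use the repeated halving scheme of Cohen et al.~\cite{CLMMPS15}, which was extended to ridge scores in~\cite{CMM17}. Three changes are needed. First, our samples are too large to factor, so we compress each of them by the power method to a matrix of small rank. Second, $\lambda$ is unknown, so we choose a substitute by testing candidates on a few random rows. Third, we can afford only $O(1)$ Gaussian vectors to estimate the scores. As in~\cite{LMP13,CLMMPS15}, we compensate by inflating the estimates. Only the scores above $\theta$ need to be estimated correctly, so the inflation factor is a small power of $k\log m$ instead of a power of $m$.

\section{Preliminaries}

\paragraph{Notation} We assume $m\ge n>k\ge1$, and that $A$ is given by a list of its nonzero entries. We count arithmetic operations on real numbers, and drawing a Gaussian or Bernoulli variable has unit cost. Logarithms are to base $2$, and $x_+=\max\{x,0\}$. The symbol $\norm{\cdot}$ denotes the Euclidean norm of a vector and the spectral norm of a matrix. Singular values are listed in nonincreasing order and padded with zeros, and $\sigma_i$ stands for $\sigma_i(A)$.

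For a matrix $F$ with rows $f_i^T$ and for $\lambda>0$, let
\[
H_\lambda(F)=F^TF+\lambda^2I,\qquad \ell_i(F)=f_i^TH_\lambda(F)^{-1}f_i\in[0,1].
\]
We call $B$ an \emph{$(\eps,\lambda)$-approximation} of $F$ if $(1-\eps)H_\lambda(F)\preceq H_\lambda(B)\preceq(1+\eps)H_\lambda(F)$. A \emph{sampling matrix} with probabilities $\pi_i$ is a square diagonal matrix $S$ with independent entries, where $S_{ii}=\pi_i^{-1/2}$ with probability $\pi_i$ and $S_{ii}=0$ otherwise.

\begin{definition}[Admissibility]
Let $D\ge R\ge1$ be integers and $\theta\in(0,1]$. A number $\lambda>0$ is \emph{$(R,D,\theta)$-admissible} for $F$ if
\[
\sigma_{R+1}(F)\le\lambda
\qquad\text{and}\qquad
d_\theta(F,\lambda):=\sum_j\left(\frac{\sigma_j^2(F)}{\sigma_j^2(F)+\lambda^2}-\theta\right)_+\le D.
\]
\end{definition}
Admissibility is preserved when $\lambda$ is increased and when rows of $F$ are replaced with zeros.

\begin{definition}[Split Matrix]
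A matrix is \emph{$(h,z)$-split} if it has at most $z$ nonzero entries outside its $h$ densest rows.
\end{definition}
Suppose that $B$ is $(h,z)$-split and has at most $2m$ rows and columns, and let $b\le\min\{h,2m\}$. Then $B$ or $B^T$ can be multiplied by a matrix with $b$ columns in time
\begin{equation}\label{eqn:split}
O(zb+mhb^{\omega-2}).
\end{equation}
Indeed, the $h$ dense rows can be cut into $O(mh/b^2)$ blocks of size $b\times b$, and the remaining entries can be handled one at a time.

\paragraph{Toolkit} The thin SVD of an $a\times b$ matrix with $a\ge b$ takes time $\tilde O(ab^{\omega-1})$~\cite{DDH07}. As in~\cite{LW20}, we treat its output as exact. We also use the following results.

\begin{lemma}[Ridge Leverage Score Sampling~{\cite[Lemma 4]{CLMMPS15}}]\label{lem:ridge}
There is an absolute constant $C_0\ge1$ with the following property. Let $F$ have at most $2m$ columns and let $\eps,\delta\in(0,1/2]$. If $S$ is a sampling matrix with $\pi_i\ge\min\{1,C_0\eps^{-2}\ell_i(F)\log(m/\delta)\}$ for all $i$, then $SF$ is an $(\eps,\lambda)$-approximation of $F$ with probability at least $1-\delta$.
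\end{lemma}
This is the cited lemma applied to $F$ stacked on $\lambda I$, with the rows of $\lambda I$ always kept.

\begin{lemma}[Sparse Embedding~\cite{NN13,Coh16}]\label{lem:osnap}
For every constant $\gamma>0$ and all $d\le a$, there is a random matrix $\Pi$ with $O(d^{1+\gamma})$ rows and $a$ columns, each column a unit vector with $O(1)$ nonzero entries, such that the following holds. For any fixed $d$-dimensional subspace of $\R^a$, with probability at least $0.999$, every $x$ in the subspace satisfies $\norm{\Pi x}\ge\norm x/2$.
\end{lemma}

The next lemma follows the usual analysis of subspace iteration~\cite{HMT11,Gu15}. We give the proof because we need a bound on every singular value of the residual.

\begin{lemma}[Subspace Iteration]\label{lem:power}
Let $B$ have at most $2m$ rows and columns, and suppose that $B$ or $B^T$ is $(h,z)$-split. Let $b\le h$ be at most the number of columns of $B$, let $\eps\in(0,1]$ and let $\delta\ge1/\poly(m)$. In time $\tilde O((zb+mhb^{\omega-2})/\eps)$ one can find $Z$ with $b$ orthonormal columns such that, with probability at least $1-\delta$,
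\[
\sigma_i^2(B(I-ZZ^T))\le(1+\eps)\,\sigma_{b+i}^2(B)\qquad\text{for all }i\ge1.
\]
\end{lemma}
\begin{proof}
Let $M=B^TB$ and let $G$ be a standard Gaussian matrix with $b$ columns. Choose $Z$ so that its column space contains that of $M^qG$, and put $P=I-ZZ^T$. Let $V$ consist of the top $b$ eigenvectors of $M$, and let $\Psi=I-G(V^TG)^{-1}V^T$.

The matrix $V^TG$ is a square standard Gaussian matrix. The norm of a row of its inverse is the reciprocal of the distance from one column to the span of the others, so it is distributed as $1/|g|$ with $g\sim\mathcal N(0,1)$. A union bound over these rows and Markov's inequality for $\norm G_F^2$ give $\norm\Psi\le\poly(m/\delta)$ with probability at least $1-\delta$.

Since $PM^qG=0$ and $V^T\Psi=0$, we have $PM^q=PM^q\Psi=PM^q(I-VV^T)\Psi$. Hence
\[
\sigma_i(PM^q)\le\norm\Psi\sigma_{b+i}^{2q}(B).
\]
If $\sigma_i(BP)>0$, the range of $P$ contains an $i$-dimensional subspace whose unit vectors satisfy $x^TMx\ge\sigma_i^2(BP)$. For these vectors, Jensen's inequality gives $\norm{M^qPx}=(x^TM^{2q}x)^{1/2}\ge(x^TMx)^q$. Thus $\sigma_i(PM^q)\ge\sigma_i^{2q}(BP)$, and so $\sigma_i^2(BP)\le\norm\Psi^{1/q}\sigma_{b+i}^2(B)$. It suffices to take $q=O(\eps^{-1}\log(m/\delta))$. The cost is that of $2q$ products \eqref{eqn:split} and one thin SVD.
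\end{proof}

\begin{algorithm}[t]
\caption{Low-rank approximation with parameters $R,D,\theta,t$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute an estimate $\hat\sigma$ of $\sigma_{k+1}$ by Lemma~\ref{lem:scale}; if $\hat\sigma=0$, return the factors from that lemma
\STATE $\Lambda\gets\{2^j\hat\sigma: j\in\mathbb Z,\ |j|\le5\log m\}$, \ $\eta\gets\eps/40$
\STATE $S\gets$ sampling matrix for $A$ from Lemma~\ref{lem:sampler}, with accuracy $\eta$ and parameters $R,D,\theta,t$
\STATE $Z\gets$ output of Lemma~\ref{lem:power} for $SA$, with $b=k$, accuracy $\eta$ and $\delta=0.001$
\STATE $F\gets[\,A^T\ \ \beta Z\,]\in\R^{n\times(m+k)}$, where $\beta=\max\{\norm A_F,\max\Lambda\}$
\STATE $T\gets$ sampling matrix for $F$ from Lemma~\ref{lem:sampler}, with accuracy $\eta$ and parameters $R+k,D+k,\theta,t$
\STATE $Y\gets AT^2Z(Z^TT^2Z)^{-1}$
\RETURN $Y,Z$
\end{algorithmic}
\end{algorithm}

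\section{Sampling}\label{sec:sampling}
Algorithm~\ref{alg:main} is used for all norms, and only its parameters change. In this section we construct its sampling matrices.

Throughout the section, $F$ has at most $2m$ rows and columns. We are given $R,D,\theta$, a positive integer $t=O(\log m)$, and a set $\Lambda$ of $O(\log m)$ positive numbers. We assume that some $\lambda\in\Lambda$ is $(R,D,\theta)$-admissible for $F$. This $\lambda$ is fixed for the analysis and is not known to the algorithm. Set
\begin{equation}\label{eqn:parameters}
J=\lceil\log(2000m)\rceil,\qquad \delta=\frac1{1000J},\qquad D_1=\frac{40D}\delta,\qquad \Gamma=e\left(\frac{D_1}{\theta\delta}\right)^{2/t}.
\end{equation}

\begin{lemma}\label{lem:excess}
Every matrix $F$ satisfies $\sum_i(\ell_i(F)-\theta)_+\le d_\theta(F,\lambda)$.
\end{lemma}
\begin{proof}
This is an instance of Schur's majorization theorem. Let $F=U\Sigma V^T$ be a thin SVD and $x_j=\sigma_j^2(F)/(\sigma_j^2(F)+\lambda^2)$. Then $\ell_i(F)=\sum_jU_{ij}^2x_j$ and $\sum_jU_{ij}^2\le1$. The function $x\mapsto(x-\theta)_+$ is convex and vanishes at $0$, so $(\ell_i(F)-\theta)_+\le\sum_jU_{ij}^2(x_j-\theta)_+$. Sum over $i$ and use $\sum_iU_{ij}^2=1$.
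\end{proof}

Let $F'$ be obtained from $F$ by replacing some rows with zeros. We call $F'$ a \emph{good half} of $F$ if
\[
\sum_i(g_i-2\theta)_+\le\frac{4D}\delta,\qquad\text{where }g_i=\min\{1,f_i^TH_\lambda(F')^{-1}f_i\}
\]
and the sum is over all rows of $F$. The following is a thresholded version of~\cite[Theorem 1]{CLMMPS15}.

\begin{lemma}\label{lem:half}
If $F'$ keeps each row of $F$ independently with probability $1/2$, then $F'$ is a good half of $F$ with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
Write $F_{\mathcal I}$ for $F$ with the rows outside $\mathcal I$ replaced with zeros, and let $F'=F_{\mathcal I}$. Put $y_i=\ell_i(F_{\mathcal I\cup\{i\}})$ and $x_i=f_i^TH_\lambda(F')^{-1}f_i$. If $i\in\mathcal I$ then $y_i=x_i$. Otherwise $y_i=x_i/(1+x_i)$ by the Sherman--Morrison formula. In both cases $g_i\le2y_i$. Since $y_i$ is independent of the event $i\in\mathcal I$,
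\[
\E\sum_i(g_i-2\theta)_+\le2\,\E\sum_i(y_i-\theta)_+=4\,\E\sum_{i\in\mathcal I}(\ell_i(F')-\theta)_+\le4D.
\]
The last step uses Lemma~\ref{lem:excess} and the admissibility of $\lambda$ for $F'$. Now apply Markov's inequality.
\end{proof}

We cannot afford to invert $H_\lambda(F')$, and we work with a small substitute. A \emph{summary} of $F'$ is a matrix $N$ with at most $\min\{R,2m\}$ rows such that
\[
\tfrac1{10}H_\lambda(F')\preceq H_\lambda(N)\preceq2H_\lambda(F').
\]
Given $N$, define for $\mu\in\Lambda$
\[
s_i(\mu)=f_i^TH_\mu(N)^{-1}f_i,\qquad w_i(\mu)=\min\{1,s_i(\mu)\},\qquad \Phi(\mu)=\sum_i(w_i(\mu)-20\theta)_+.
\]
All three are nonincreasing in $\mu$. Algorithm~\ref{alg:sample} uses them to sample the rows of $F$.

\begin{algorithm}[t]
\caption{Sampling the rows of $F$ with accuracy $\eps$, given $N$}\label{alg:sample}
\begin{algorithmic}[1]
\STATE $\mathcal U\gets$ a set containing each row index independently with probability $1/R$
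\STATE $\hat\Phi(\mu)\gets R\sum_{i\in\mathcal U}(w_i(\mu)-20\theta)_+$ for each $\mu\in\Lambda$
\STATE $\hat\mu\gets$ the smallest $\mu\in\Lambda$ with $\hat\Phi(\mu)\le2D_1$ (abort if there is none)
\STATE $G\gets$ a matrix with $t$ independent columns drawn from $\mathcal N(0,H_{\hat\mu}(N)^{-1})$
\STATE $\pi_i\gets\min\{1,L(40\theta+\Gamma\norm{G^Tf_i}^2/t)\}$, where $L=2C_0\eps^{-2}\log(m/\delta)$
\RETURN a sampling matrix $S$ with probabilities $\pi_i$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:one step}
Let $\eps\in(0,1/2]$. Algorithm~\ref{alg:sample} takes expected time $O(t\nnz(F))+\tilde O(mR^{\omega-1})$. If $N$ is a summary of a good half of $F$, then with probability at least $1-5\delta$ the matrix $SF$ is an $(\eps,\lambda)$-approximation of $F$ and is $(h,z)$-split, where
\[
h=\lceil16L\Gamma D_1/\delta\rceil,\qquad z=80L\Gamma\theta\nnz(F)/\delta.
\]
\end{lemma}
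\begin{proof}
Let $F'$ be the good half. From $\frac1{10}H_\lambda(F')\preceq H_\lambda(N)\preceq2H_\lambda(F)$ we obtain
\begin{equation}\label{eqn:w}
\ell_i(F)/2\le w_i(\lambda)\le10g_i,\qquad\text{and hence}\qquad\Phi(\lambda)\le10\sum_i(g_i-2\theta)_+\le D_1.
\end{equation}

\emph{The choice of $\hat\mu$.} The estimator $\hat\Phi(\mu)$ has mean $\Phi(\mu)$ and variance at most $R\Phi(\mu)$. By Chebyshev's inequality, $\Pr\{\hat\Phi(\lambda)>2D_1\}\le R/D_1$. Let $\mu_0$ be the largest element of $\Lambda$ with $\Phi(\mu_0)>4D_1$, if there is one. Then $\Pr\{\hat\Phi(\mu_0)\le2D_1\}\le4R/\Phi(\mu_0)\le R/D_1$. Now $2R/D_1\le\delta$ and $\hat\Phi$ is nonincreasing, so with probability at least $1-\delta$,
\[
\hat\mu\le\lambda\qquad\text{and}\qquad\Phi(\hat\mu)\le4D_1.
\]
Fix such a $\hat\mu$ and write $s_i=s_i(\hat\mu)$ and $w_i=w_i(\hat\mu)$. By \eqref{eqn:w}, $w_i\ge\ell_i(F)/2$. Call row $i$ \emph{heavy} if $w_i>40\theta$, and \emph{light} otherwise. A heavy row has $w_i\le2(w_i-20\theta)$, so
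\begin{equation}\label{eqn:heavy}
\sum_{i\text{ heavy}}w_i\le8D_1.
\end{equation}
In particular, there are at most $D_1/\theta$ heavy rows.

\emph{Approximation.} We have $\norm{G^Tf_i}^2/t=s_i\xi_i$, where $t\xi_i$ is a chi-squared variable with $t$ degrees of freedom. The Chernoff bound gives $\Pr\{\xi_i\le x\}\le(xe^{1-x})^{t/2}\le(ex)^{t/2}$ for $x<1$. Hence $\Pr\{\Gamma\xi_i\le1\}\le\theta\delta/D_1$, and with probability at least $1-\delta$ every heavy row has $\Gamma\xi_i\ge1$. In that event, every row, heavy or light, satisfies
\[
40\theta+\Gamma s_i\xi_i\ge w_i\ge\ell_i(F)/2.
\]
By Lemma~\ref{lem:ridge}, $SF$ is then an $(\eps,\lambda)$-approximation of $F$ except with probability $\delta$.

\emph{Sparsity.} Take expectations over $G$, without conditioning on the preceding event. Since $\E\xi_i=1$ and $L\Gamma\ge1$,
\[
\E\pi_i\le40L\theta+\min\{1,L\Gamma s_i\}\le L(40\theta+\Gamma w_i).
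\]
This is at most $2L\Gamma w_i$ for a heavy row and at most $80L\Gamma\theta$ for a light row. By \eqref{eqn:heavy}, the expected number of sampled heavy rows is at most $16L\Gamma D_1$. The expected number of nonzero entries in sampled light rows is at most $80L\Gamma\theta\nnz(F)$. By Markov's inequality, $SF$ is $(h,z)$-split except with probability $2\delta$.

\emph{Running time.} An SVD gives $N^TN=V\Sigma^2V^T$, where $V$ has at most $R$ orthonormal columns, in time $\tilde O(mR^{\omega-1})$. We have
\[
H_\mu(N)^{-1/2}=V(\Sigma^2+\mu^2I)^{-1/2}V^T+\mu^{-1}(I-VV^T).
\]
For $i\in\mathcal U$, computing $V^Tf_i$ and $\norm{f_i}$ takes time $O(R(\nnz(f_i)+1))$, and each $s_i(\mu)$ then takes time $O(R)$. As $\Pr\{i\in\mathcal U\}=1/R$, the expected total is $O(\nnz(F)+m\log m)$. Drawing $G$ takes time $O(mRt)$, and computing $FG$ takes time $O(t(\nnz(F)+m))$.
\end{proof}

We obtain the summaries recursively.

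\begin{lemma}\label{lem:sampler}
Let $\eps\in(0,1/2]$. In expected time
\[
O(t\nnz(F))+\tilde O\big(\Gamma\theta R\nnz(F)+\Gamma mDR^{\omega-2}\big)
\]
one can find a sampling matrix $S$ such that, with probability at least $0.992$, the matrix $SF$ is an $(\eps,\lambda)$-approximation of $F$ and is $\big(\tilde O(\Gamma D/\eps^2),\,\tilde O(\Gamma\theta\nnz(F)/\eps^2)\big)$-split.
\end{lemma}
\begin{proof}
Let $F^{(0)}=F$. For $j<J$, let $F^{(j+1)}$ keep each row of $F^{(j)}$ independently with probability $1/2$. The number $\lambda$ is admissible for all these matrices. Except with probability $2m2^{-J}+J\delta\le0.002$, we have $F^{(J)}=0$ and, by Lemma~\ref{lem:half}, each $F^{(j+1)}$ is a good half of $F^{(j)}$. Fix such a sequence. Then $N^{(J)}=0$ is a summary of $F^{(J)}$.

For $j=J-1,\dots,1$, run Algorithm~\ref{alg:sample} on $F^{(j)}$ and $N^{(j+1)}$ with accuracy $1/2$, and call the sampled matrix $B$. Apply Lemma~\ref{lem:power} to $B^T$ with accuracy $1$, taking $b$ to be the smaller of $R$ and the number of rows of $B$. Call its output $W$ and set $N^{(j)}=W^TB$. If $N^{(j+1)}$ is a summary of $F^{(j+1)}$, then except with probability $6\delta$, the matrix $B$ is a $(1/2,\lambda)$-approximation of $F^{(j)}$ and
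\[
\norm{(I-WW^T)B}^2\le2\sigma_{R+1}^2(B)\le3\sigma_{R+1}^2(F^{(j)})+\lambda^2\le4\lambda^2.
\]
It follows that $H_\lambda(N^{(j)})\preceq H_\lambda(B)\preceq H_\lambda(N^{(j)})+4\lambda^2I\preceq5H_\lambda(N^{(j)})$. So $N^{(j)}$ is a summary of $F^{(j)}$.

Finally, run Algorithm~\ref{alg:sample} on $F$ and $N^{(1)}$ with accuracy $\eps$. By Lemma~\ref{lem:one step} its output is as required, and the total failure probability is at most $0.002+6J\delta=0.008$.

We abort whenever a sample is not split as stated in Lemma~\ref{lem:one step}; this event has already been counted. Each summary therefore costs $\tilde O(\Gamma\theta R\nnz(F)+\Gamma mDR^{\omega-2})$. Since $\E\sum_j\nnz(F^{(j)})\le2\nnz(F)$, the calls to Algorithm~\ref{alg:sample} cost $O(t\nnz(F))+\tilde O(mR^{\omega-1})$ in expectation.
\end{proof}

\section{Singular Values of the Residual}
We now analyze the remaining steps of Algorithm~\ref{alg:main}. The first step locates $\sigma_{k+1}$ up to a polynomial factor.

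\begin{lemma}\label{lem:scale}
In time $O(\nnz(A))+\tilde O(mk^{\omega-1})$ one can, with probability at least $0.998$, find $\hat\sigma\in[\sigma_{k+1}/4,\,m\sigma_{k+1}]$ and, if $\sigma_{k+1}=0$, also find $Y\in\R^{m\times k}$ and $Z\in\R^{n\times k}$ with $A=YZ^T$.
\end{lemma}
\begin{proof}
Choose $\omega_0<\omega$ that is still larger than the exponent of matrix multiplication, and $\gamma>0$ with $(1+\gamma)\omega_0\le\omega$. Draw independent $\Pi_1,\Pi_2$ from Lemma~\ref{lem:osnap} with $d=k+1$. Let $C=\Pi_1A\Pi_2^T$ and $\hat\sigma=\sigma_{k+1}(C)$. The upper bound holds because $\norm{\Pi_1},\norm{\Pi_2}\le\sqrt m$. With probability at least $0.998$, the conclusion of Lemma~\ref{lem:osnap} holds for $\Pi_1$ on the span of the top $k+1$ left singular vectors of $A$, and for $\Pi_2$ on the span of the top $k+1$ right singular vectors of $\Pi_1A$. The lower bound then follows from the min-max principle.

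If moreover $\rk(A)\le k$, then $\Pi_1$ is injective on the column space of $A$ and $\Pi_2$ is injective on its row space. Hence $A=(A\Pi_2^T)C^+(\Pi_1A)$. Write $C^+=C_1C_2^T$, where $C_1$ and $C_2$ have $k$ columns, and take $Y=(A\Pi_2^T)C_1$ and $Z=(\Pi_1A)^TC_2$.

The sketches and the SVD of $C$ take time $O(\nnz(A)+mk^{1+\gamma})+\tilde O(k^{(1+\gamma)\omega_0})$. The last two products take time $O(mk^{1+\gamma}k^{\omega_0-2})$. Both are within the stated bound.
\end{proof}

\begin{lemma}\label{lem:Z}
Let $\eta\le1/4$ and let $B$ be an $(\eta,\lambda)$-approximation of $A$. Suppose that $Z$ satisfies the conclusion of Lemma~\ref{lem:power} for $B$, with $b=k$ and accuracy $\eta$. Then for all $i\ge1$,
\[
\sigma_i^2(A(I-ZZ^T))\le(1+5\eta)\sigma_{k+i}^2+3\eta\lambda^2.
\]
\end{lemma}
\begin{proof}
We have $(1-\eta)A^TA-\eta\lambda^2I\preceq B^TB\preceq(1+\eta)A^TA+\eta\lambda^2I$. With $P=I-ZZ^T$, the min-max principle gives
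\[
(1-\eta)\sigma_i^2(AP)\le\sigma_i^2(BP)+\eta\lambda^2\le(1+\eta)\sigma_{k+i}^2(B)+\eta\lambda^2\le(1+\eta)^2\sigma_{k+i}^2+\eta(2+\eta)\lambda^2.
\]
Divide by $1-\eta$ and use $\eta\le1/4$.
\end{proof}

Computing $AZ$ directly would take time $k\nnz(A)$. Like~\cite{LW20,CD26}, we solve a sketched regression problem instead; see also~\cite{CNW16} for the spectral norm. Appending $\beta Z$ to $A^T$ lets us use the sampler of Section~\ref{sec:sampling} for this purpose.

\begin{lemma}\label{lem:Y}
Let $Z\in\R^{n\times k}$ have orthonormal columns, let $\beta\ge\max\{\norm A,\lambda\}$ and let $F=[\,A^T\ \ \beta Z\,]$. Suppose that $T$ is diagonal and $TF$ is an $(\eta,\lambda)$-approximation of $F$, where $\eta\le1/4$. Then $Y=AT^2Z(Z^TT^2Z)^{-1}$ is well defined, and for all $i\ge1$,
\[
\sigma_i^2(A-YZ^T)\le(1+8\eta^2)\,\sigma_i^2(A(I-ZZ^T))+16\eta^2\lambda^2.
\]
\end{lemma}
\begin{proof}
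Let $E=A(I-ZZ^T)$ and $H=H_\lambda(F)$. The hypothesis says that $\norm{H^{-1/2}F^T(T^2-I)FH^{-1/2}}\le\eta$. So for all $u,v$,
\begin{equation}\label{eqn:bilinear}
|(Fu)^T(T^2-I)Fv|^2\le\eta^2(u^THu)(v^THv).
\end{equation}
For $x\in\R^m$ and a unit vector $y\in\R^k$, take $u=(x,-Z^TA^Tx/\beta)$ and $v=(0,y/\beta)$. Then
\[
Fu=E^Tx,\qquad u^THu\le\norm{E^Tx}^2+2\lambda^2\norm x^2,\qquad Fv=Zy,\qquad v^THv\le2.
\]
Applying \eqref{eqn:bilinear} to the pair $(v,v)$ gives $\norm{Z^TT^2Z-I}\le2\eta\le1/2$, so $\norm{(Z^TT^2Z)^{-1}}\le2$. Applying it to $(u,v)$, and using $EZ=0$, gives
\[
\norm{Z^TT^2E^Tx}^2\le2\eta^2\big(\norm{E^Tx}^2+2\lambda^2\norm x^2\big).
\]
Let $\Delta=Y-AZ=ET^2Z(Z^TT^2Z)^{-1}$. The two bounds show that $\Delta\Delta^T\preceq8\eta^2(EE^T+2\lambda^2I)$. Since $A-YZ^T=E-\Delta Z^T$ and $EZ=0$,
\[
(A-YZ^T)(A-YZ^T)^T=EE^T+\Delta\Delta^T\preceq(1+8\eta^2)EE^T+16\eta^2\lambda^2I.\qedhere
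\]
\end{proof}

These lemmas give a guarantee that does not refer to any norm.

\begin{theorem}\label{thm:residual}
Let $\eps\in[1/m,1/2]$, $D\ge R\ge k$, $\theta\in(0,1]$ and $1\le t=O(\log m)$. Suppose that $\lambda\in[m^{-4}\sigma_{k+1},m\sigma_{k+1}]$ is $(R,D,\theta)$-admissible for $A$. With probability at least $0.97$, Algorithm~\ref{alg:main}, which is not given $\lambda$, returns $Y,Z$ such that
\begin{equation}\label{eqn:residual}
\sigma_i^2(A-YZ^T)\le(1+\eps)\sigma_{k+i}^2+\eps\lambda^2\qquad\text{for all }i\ge1.
\end{equation}
If instead $\sigma_{k+1}=0$, then $YZ^T=A$ with at least the same probability. The running time is
\begin{equation}\label{eqn:time}
O\big((t+\Gamma Q\theta)(\nnz(A)+nk)+\Gamma QDmk^{\omega-3}\big),
\end{equation}
where $Q=(k/\eps^3+R)\log^cm$ for an absolute constant $c\ge2$, and $\Gamma=O((D\theta^{-1}\log^2m)^{2/t})$ is as in \eqref{eqn:parameters}.
\end{theorem}
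\begin{proof}
Suppose that Lemma~\ref{lem:scale} succeeds. This settles the case $\sigma_{k+1}=0$. Otherwise $\lambda/\hat\sigma\in[m^{-5},4m]$, so $\Lambda$ contains some $\lambda'\in[\lambda,2\lambda]$, and $\lambda'$ is also admissible for $A$. The matrix $F$ in the algorithm satisfies $FF^T=A^TA+\beta^2ZZ^T$, so $\sigma_{j+k}(F)\le\sigma_j$ for all $j$. Hence $\lambda'$ is $(R+k,D+k,\theta)$-admissible for $F$, whatever $Z$ is. Lemma~\ref{lem:sampler} therefore applies with $\lambda'$ in both calls.

If these calls and the subspace iteration succeed, Lemmas~\ref{lem:Z} and~\ref{lem:Y} give
\[
\sigma_i^2(A-YZ^T)\le(1+10\eta)\sigma_{k+i}^2+9\eta\lambda'^2\le(1+\eps)\sigma_{k+i}^2+\eps\lambda^2.
\]
The failure probability so far is at most $0.002+2\cdot0.008+0.001=0.019$.

For the running time, let $z_0=\nnz(A)+nk$, which bounds $\nnz(F)$. The two calls to Lemma~\ref{lem:sampler} take expected time $O(tz_0)+\tilde O(\Gamma\theta Rz_0+\Gamma mDR^{\omega-2})$, and $R^{\omega-2}\le Rk^{\omega-3}$. By Lemma~\ref{lem:power}, computing $Z$ takes time $\tilde O(\Gamma\eps^{-3}(\theta kz_0+mDk^{\omega-2}))$. The matrix $TA^T$ consists of columns of $TF$, so it is split with the same parameters. By \eqref{eqn:split}, the last bound also covers the computation of $Y=(TA^T)^T(TZ)(Z^TT^2Z)^{-1}$. All logarithmic factors here are absolute powers of $\log m$. Together with Lemma~\ref{lem:scale}, this bounds the expected time by \eqref{eqn:time}. Stopping the algorithm at $100$ times this bound adds at most $0.01$ to the failure probability.
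\end{proof}

In the remaining sections we may assume that $\sigma_{k+1}>0$.

\section{Case $p\le2$}
In this section and the next, $\tau=\norm{A-A_k}_p$ and $r=\lceil2k/\eps\rceil$. The additive error in \eqref{eqn:residual} has to be paid on only $r$ singular values. This is the head--tail argument of~\cite{LW20}, and it holds for all $p\ge1$.

\begin{lemma}\label{lem:head tail}
If $Y$ and $Z$ have $k$ columns and satisfy \eqref{eqn:residual}, then
\[
\norm{A-YZ^T}_p^p\le\sum_{i\ge1}\big((1+\eps)\sigma_{k+i}^2+\eps\lambda^2\mathbf 1_{\{i\le r\}}\big)^{p/2}+\eps\tau^p.
\]
\end{lemma}
\begin{proof}
For $i\le r$ use \eqref{eqn:residual}. For $i>r$ use Weyl's inequality $\sigma_i(A-YZ^T)\le\sigma_{i-k}$, and note that
\[
\sum_{i>r}\sigma_{i-k}^p=\sum_{i>r}\sigma_{k+i}^p+\sum_{j=r-k+1}^{r+k}\sigma_j^p.
\]
The last sum consists of the $2k$ smallest of the $r$ numbers $\sigma_{k+1}^p,\dots,\sigma_{k+r}^p$. It is thus at most $(2k/r)\tau^p\le\eps\tau^p$.
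\end{proof}

\begin{theorem}\label{thm:small p}
Let $p\in[1,2]$. Matrices $Y,Z$ that satisfy \eqref{eqn:goal} with probability at least $0.97$ can be computed in time $O(\nnz(A))+\tilde O(mk^{\omega-1}/\eps^5)$.
\end{theorem}
\begin{proof}
It suffices to achieve the factor $1+3\eps$ and then rescale $\eps$. If $\eps<1/m$, the SVD of $A$ takes time $\tilde O(m/\eps^2)$, so assume $\eps\ge1/m$. Let
\[
K=\lceil r/\sqrt\eps\,\rceil,\qquad\lambda=\tau/K^{1/p},\qquad R=D=k+K.
\]
Since $K\le m^4$ and $\sigma_{k+1}\le\tau\le m\sigma_{k+1}$, the number $\lambda$ lies in the range required by Theorem~\ref{thm:residual}. It is admissible for every $\theta$. Indeed, $K\sigma_{k+K}^p\le\tau^p$ gives $\sigma_{R+1}\le\lambda$, and
\[
d_\theta(A,\lambda)\le k+\sum_{j>k}\min\{1,(\sigma_j/\lambda)^2\}\le k+\sum_{j>k}(\sigma_j/\lambda)^p=k+K.
\]
So \eqref{eqn:residual} holds with probability at least $0.97$. By Lemma~\ref{lem:head tail} and the subadditivity of $x\mapsto x^{p/2}$,
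\[
\norm{A-YZ^T}_p^p\le(1+\eps)\tau^p+\eps^{p/2}\frac rK\tau^p+\eps\tau^p\le(1+3\eps)\tau^p.
\]

For the running time, apply Theorem~\ref{thm:residual} with some $\omega_0<\omega$ in place of $\omega$, where $\omega_0$ is still larger than the exponent of matrix multiplication. Let $\gamma=\min\{\omega-\omega_0,1/6\}$, $\theta=Q^{-2}$ and $t=\lceil6/\gamma\rceil$. As $D\log^2m\le Q$, we have $\Gamma=O(Q^\gamma)$ and $t+\Gamma Q\theta=O(1)$. Moreover $Q=\tilde O(k/\eps^3)$ and $D=O(k/\eps^{3/2})$. The last term of \eqref{eqn:time} is therefore $\tilde O(mk^{\omega_0-1+\gamma}/\eps^{9/2+3\gamma})$, which is within the stated bound.
\end{proof}

\section{Case $p>2$}
For $p>2$ the sum of the ridge leverage scores can grow with $n$. The threshold $\theta$ removes this dependence.

\begin{lemma}\label{lem:large p}
Let $p>2$ and $\lambda=\tau/r^{1/p}$. Then $\sigma_{k+r}\le\lambda$, and for every $\theta\in(0,1]$,
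\[
d_\theta(A,\lambda)\le k+r\min\{\theta^{-p/2},n/r\}^{1-2/p}.
\]
\end{lemma}
\begin{proof}
The first claim follows from $r\sigma_{k+r}^p\le\tau^p$. Put $x_j=\sigma_j^2/\lambda^2$, so that $\sum_{j>k}x_j^{p/2}=r$ and $d_\theta(A,\lambda)\le k+\sum_{j>k}(x_j-\theta)_+$. For every $x\ge0$ we have $(x-\theta)_+\le x(x/\theta)^{p/2-1}$, so the last sum is at most $r\theta^{1-p/2}$. By H\"older's inequality it is also at most $\sum_{j>k}x_j\le n^{1-2/p}r^{2/p}$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:large p}
Fix $p>2$. Matrices $Y,Z$ that satisfy \eqref{eqn:goal} with probability at least $0.97$ can be computed in time
\[
O(\nnz(A))+\tilde O\left(\frac{mk^{\omega-1}}{\eps^5}\min\left\{\Big(\frac k{\eps^3}\Big)^{p/2-1},\Big(\frac nk\Big)^{1-2/p}\right\}\right).
\]
\end{theorem}
\begin{proof}
As in the proof of Theorem~\ref{thm:small p}, assume $\eps\ge1/m$ and apply Theorem~\ref{thm:residual} with $\omega_0<\omega$. Let $\gamma=(2/p)\min\{\omega-\omega_0,1/3\}$ and $R=k+r$, so that $Q=\tilde O(k/\eps^3)$. Set
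\[
\theta=Q^{-1-\gamma},\qquad D=R+\Big\lceil r\min\{\theta^{-p/2},n/r\}^{1-2/p}\Big\rceil,\qquad t=\lceil2(p+1)/\gamma\rceil.
\]
By Lemma~\ref{lem:large p}, $\lambda=\tau/r^{1/p}$ is $(R,D,\theta)$-admissible. It lies in the required range because $r\le m^3$. So \eqref{eqn:residual} holds with probability at least $0.97$. Lemma~\ref{lem:head tail} and the triangle inequality in $\ell_{p/2}$ then give
\[
\norm{A-YZ^T}_p^p\le\big((1+\eps)\tau^2+\eps\lambda^2r^{2/p}\big)^{p/2}+\eps\tau^p=\big((1+2\eps)^{p/2}+\eps\big)\tau^p\le(1+2\eps)^p\tau^p.
\]
Rescaling $\eps$ yields \eqref{eqn:goal}.

We turn to the running time. Since $D=O(R\theta^{1-p/2})$, $R\log^2m\le Q$ and $\gamma\le1$,
\[
D\theta^{-1}\log^2m=O(Q\theta^{-p/2})=O(Q^{p+1}).
\]
Hence $\Gamma=O(Q^\gamma)$ and $t+\Gamma Q\theta=O(1)$, and the first term of \eqref{eqn:time} is $O(\nnz(A)+nk)$. The second term is $O(Q^{1+\gamma}Dmk^{\omega_0-3})$, where
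\[
D=O\left(\frac k\eps\min\big\{Q^{(1+\gamma)(p/2-1)},(n/k)^{1-2/p}\big\}\right).
\]
It is therefore at most
\[
\tilde O\left(\Big(\frac k{\eps^3}\Big)^{\gamma p/2}\cdot\frac{mk^{\omega_0-1}}{\eps^4}\min\left\{\Big(\frac k{\eps^3}\Big)^{p/2-1},\Big(\frac nk\Big)^{1-2/p}\right\}\right).
\]
The choice of $\gamma$ gives $(k/\eps^3)^{\gamma p/2}\le k^{\omega-\omega_0}/\eps$, which completes the proof.
\end{proof}

\section{Case $p=\infty$}
In the spectral norm, arbitrarily many singular values may equal the optimal error $\sigma_{k+1}$. We can still place all of them below the threshold by enlarging $\lambda$. This trades the approximation factor against the coefficient of $\nnz(A)$.

\begin{theorem}\label{thm:spectral}
Let $2\le\rho\le m$. Matrices $Y\in\R^{m\times k}$ and $Z\in\R^{n\times k}$ that satisfy $\norm{A-YZ^T}\le\rho\norm{A-A_k}$ with probability at least $0.97$ can be computed in time
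\[
\tilde O\big((1+k/\rho^2)(\nnz(A)+nk)+mk^{\omega-1}\big).
\]
In particular, the factor $\rho=2\sqrt k$ is achieved in time $\tilde O(\nnz(A)+mk^{\omega-1})$.
\end{theorem}
\begin{proof}
Take $\eps=1/2$, $R=D=k$, $\theta=\rho^{-2}$, $t=\lceil\log m\rceil$ and $\lambda=\rho\sigma_{k+1}$. For $j>k$ we have $\sigma_j^2/\lambda^2\le\theta$, so $d_\theta(A,\lambda)\le k$ and $\lambda$ is admissible. By \eqref{eqn:residual} with $i=1$,
\[
\norm{A-YZ^T}^2\le\frac{3+\rho^2}2\,\sigma_{k+1}^2\le\rho^2\sigma_{k+1}^2.
\]
The running time is \eqref{eqn:time} with $\Gamma=O(1)$ and $Q=\tilde O(k)$.
\end{proof}

\section{Generalization}\label{sec:generalization}
Theorem~\ref{thm:residual} also applies to other unitarily invariant norms. Let $\nu$ be a norm on finitely supported sequences that is invariant under permutations and sign changes, with $\nu(1,0,0,\dots)=1$. Such a norm is monotone in the absolute values of the coordinates and lies between the $\ell_\infty$ and $\ell_1$ norms. Define $\norm M_\nu=\nu(\sigma_1(M),\sigma_2(M),\dots)$, and let $\varphi(j)=\norm{I_j}_\nu$, where $I_j$ is the $j\times j$ identity matrix.

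If $\varphi$ is bounded, then $\norm\cdot_\nu$ is within a constant factor of the spectral norm in all dimensions. We consider all other norms. For these, $\psi(x)=\min\{j\ge1:\varphi(j)\ge x\}$ is finite and satisfies $\psi(x)\ge x$. Set
\[
r=2k+\psi(2k/\eps),\qquad R=k+\psi(r/\eps),\qquad\theta=\eps^3/R,\qquad D=k+\psi\big(r/(\eps\sqrt\theta)\big).
\]
These numbers depend only on $\nu$, $k$ and $\eps$.

\begin{theorem}
Suppose that $\varphi$ is unbounded and $\eps\in(0,1/2]$. Matrices $Y\in\R^{m\times k}$ and $Z\in\R^{n\times k}$ that satisfy $\norm{A-YZ^T}_\nu\le(1+3\eps)\norm{A-A_k}_\nu$ with probability at least $0.97$ can be computed in time $\tilde O(\nnz(A)+mD^2/\eps)$. If $\varphi(j)=\Omega(j^a)$ for a constant $a>0$, then $D=\poly(k/\eps)$.
\end{theorem}
\begin{proof}
If $D>n$, the SVD of $A$ is fast enough. So assume $D\le n$, which implies $1/\eps\le r/\eps\le m$. Let $\tau=\norm{A-A_k}_\nu$ and $\lambda=\eps\tau/r$, so that $\lambda\in[\sigma_{k+1}/m,m\sigma_{k+1}]$. By monotonicity, $\tau\ge\varphi(j)\sigma_{k+j}$ for all $j$, and hence $\sigma_{k+\psi(x)}\le\tau/x$. In particular,
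\[
\sigma_{r-k}\le\frac{\eps\tau}{2k},\qquad\sigma_R\le\lambda,\qquad\sigma_D\le\sqrt\theta\,\lambda.
\]
The last two inequalities show that $\lambda$ is $(R,D,\theta)$-admissible. Apply Theorem~\ref{thm:residual} with $t=\lceil\log m\rceil$. By \eqref{eqn:residual} and Weyl's inequality,
\[
\sigma_i(A-YZ^T)\le(1+\eps)\sigma_{k+i}+e_i,\qquad\text{where }e_i=\begin{cases}\lambda,&i\le r;\\ \sigma_{i-k}-\sigma_{i+k},&i>r.\end{cases}
\]
The sum over $i>r$ telescopes, so $\nu(e)\le\sum_ie_i\le r\lambda+2k\sigma_{r-k}\le2\eps\tau$. The error bound follows from the triangle inequality.

In \eqref{eqn:time} we have $\Gamma=O(1)$ and $Q\theta=\tilde O(1)$. Since $R\ge k/\eps^2$, we also have $Q=\tilde O(D/\eps)$. This gives the running time. The last claim holds because in that case $\psi(x)=O(x^{1/a})$ for $x\ge1$.
\end{proof}

For example, the Lorentz norms $\sum_i\sigma_i(M)/i^{1-a}$ with fixed $0<a\le1$ have $\varphi(j)\ge j^a$, and so admit a $(1+\eps)$-approximation in time $\tilde O(\nnz(A)+m\poly(k/\eps))$.

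\end{document}
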